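# Short proofs of the capacity–distortion theorems for bistatic sensing under logarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Yu, Li, Shi, Ge and Tong bounded the capacity–distortion function of integrated sensing and communication under logarithmic loss. They showed that the bounds meet for degraded channels, and evaluated them for binary and Gaussian channels. We reprove these results at full strength. The converses come from one chain-rule split, with no Csiszár sum identity. The binary formula follows from the monotonicity of $(1-bx^2)/(1-ax^2)$. The Gaussian converses need no auxiliary variable, and the squared-error converse needs no entropy power inequality. The same split settles the sequence-wise cases left open in that paper and shows that its two logarithmic losses can give different capacities.

## 1. Setting and statements

We write $Y,Z$ for the outputs called $Y_1,Y_2$ in [1]. Logarithms are to base 2.

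A memoryless channel $p_{YZS|X}=p_S\,p_{YZ|XS}$ carries a uniform message, encoded as $X^n$. One receiver decodes the message from $Y^n$. The other sees $Z^n$, outputs a distribution $q$, and suffers the loss $-\log q(S^n)$. Under *sequence-wise* loss $q$ is arbitrary. Under *symbol-wise* loss it must be a product. Since relative entropy is nonnegative, the least expected losses are respectively

$$H(S^n|Z^n)\qquad\text{and}\qquad \sum_t H(S_t|Z^n). \tag{1}$$

A pair $(R,D)$ is achievable if, for every $\epsilon>0$ and all large $n$, some code has rate at least $R-\epsilon$, error probability at most $\epsilon$, and expected loss at most $n(D+\epsilon)$. The largest achievable rates are $C_{\rm seq}(D)$ and $C_{\rm sym}(D)$. Clearly $C_{\rm sym}\le C_{\rm seq}$.

"Degraded" means stochastically degraded. A code's performance depends only on $p_{Y|X}$ and $p_{ZS|X}$, so we may couple these two channels as we like.

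### The main theorem

For finite alphabets, and for $A=Y$ or $A=(Y,S)$, put

$$
\begin{aligned}
L(D)&=\max\min\{I(X;Y),\ I(U;Z)+I(X;Y|U)\},\\
B_A(D)&=\max\min\{I(X;Y),\ I(U;Z)+I(X;A,Z|U)\}.
\end{aligned}
$$

The maxima are over $p_{UX}$ with $U-X-(Y,Z,S)$ and $H(S|U,Z)\le D$.

**Theorem 1** ([1, Theorems 1–2 and Corollaries 1–2]).

- **(a)** $L\le C_{\rm sym}\le B_Y$ and $L\le C_{\rm seq}\le B_{(Y,S)}$.
- **(b)** If $Y$ is degraded with respect to $Z$, then
$$C_{\rm sym}(D)=C_{\rm seq}(D)=\max\{I(X;Y):H(S|X,Z)\le D\}.$$
- **(c)** If $Z$ is degraded with respect to $Y$, then
$$C_{\rm sym}(D)=\max\{I(U;Z)+I(X;Y|U):H(S|U,Z)\le D\}.$$
The same holds for $C_{\rm seq}$ if $X-Y-(Z,S)$, in particular if $p_{YZS|X}=p_{Y|X}p_{Z|YS}p_S$.

The upper bounds in [1] are written with two auxiliaries:

$$\max\min\{I(X;Y),\ I(U;Z)+I(X;Y|U),\ I(U,V;Z)+I(X;A,Z|U,V)\},$$

subject to $H(S|U,V,Z)\le D$. This equals $B_A(D)$. Taking $U$ constant gives "$\ge$". Dropping the middle term and merging $(U,V)$ gives "$\le$".

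### The binary channel

Let $Y=X\oplus\xi_1$ and $Z=X\oplus\xi_2\oplus S$. Here $\xi_1,\xi_2,S$ are Bernoulli with parameters $\beta_1,\beta_2,\beta_S\in(0,\frac12)$. They are independent of $X$, and $\xi_2$ is independent of $S$. Write $H_b$ for binary entropy and $a*b=a(1-b)+b(1-a)$. Put

$$\beta_3=\beta_2*\beta_S,\qquad D_0=H_b(\beta_S)+H_b(\beta_2)-H_b(\beta_3).$$

For every input, $H(S|X,Z)=H(S|\xi_2\oplus S)=D_0$.

**Theorem 2** ([1, Theorem 3]). Let $D_0\le D\le H_b(\beta_S)$ and $\delta=H_b(\beta_S)-D$. Then

$$
C_{\rm sym}(D)=1-H_b(\beta_1)-
\begin{cases}
0,&\beta_1\ge\beta_3,\\[3pt]
\delta\,\dfrac{H_b(\beta_3)-H_b(\beta_1)}{H_b(\beta_3)-H_b(\beta_2)},&\beta_2<\beta_1<\beta_3,\\[9pt]
H_b(\alpha*\beta_3)-H_b(\alpha*\beta_1),&\beta_1\le\beta_2,
\end{cases}
$$

where $\alpha\in[0,\frac12]$ is the unique solution of $H_b(\alpha*\beta_3)-H_b(\alpha*\beta_2)=\delta$. In the first and third cases $C_{\rm seq}=C_{\rm sym}$.

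### The Gaussian channel

Let $Y=X+\xi_1$ and $Z=X+\xi_2+S$. Now $\xi_1,\xi_2,S$ are centred Gaussians with variances $N_1,N_2,N_S>0$ and the same independence assumptions. Codes have average power at most $P+\epsilon$. Logarithmic loss uses densities, so (1) holds with differential entropy $h$. Put

$$N=N_2+N_S,\qquad \nu=N-N_1,\qquad d_0=N_S-\frac{N_S^2}{N},\qquad d_1=N_S-\frac{N_S^2}{P+N},$$

$$G(d)=\frac12\log\left[\frac{P+N}{N_1}\left(1-\frac{\nu(N_S-d)}{N_S^2}\right)\right].$$

Let $C_{\rm mse}(d)$ be the capacity when $S^n$ must be estimated with mean squared error $d$ per letter.

**Theorem 3** ([1, Theorems 4–5]). Let $d_0\le d\le d_1$ and $D=\frac12\log(2\pi e d)$.

- **(a)** If $N_1\ge N$, then $C_{\rm mse}(d)=C_{\rm sym}(D)=C_{\rm seq}(D)=\frac12\log(1+P/N_1)$.
- **(b)** If $N_1<N$, then $C_{\rm mse}(d)=G(d)$.
- **(c)** If $N_1\le N_2$, then $C_{\rm sym}(D)=C_{\rm seq}(D)=G(d)$.
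- **(d)** If $N_2<N_1<N$, then $C_{\rm sym}$ and $C_{\rm seq}$ lie on or above the chord joining the points $\big(\frac12\log(2\pi e d_i),\,G(d_i)\big)$, $i=0,1$.

## 2. Previous proofs and what is new

Jiao et al. [2] obtained the superposition lower bound and a degraded-channel characterization. They assumed a bounded per-letter distortion and a state known to the communication receiver. Theorems 1–3 are due to Chen et al. [1].

The most recent treatment I know is by Peng, Yu, Chen and Chen [3], who extend the theory to vector channels. Their converse for parallel degraded channels already uses the single auxiliary that we use, but it still passes through the Csiszár sum identity. They build on [1] for scalar Gaussian channels. For vector Gaussian channels they use channel enhancement and a Fisher-information inequality.

Up to an affine change of the distortion, Theorem 3(b) is essentially an earlier theorem of Bustin and Shamai [4]. Their proof uses the I-MMSE formula and an $n$-dimensional single-crossing theorem.

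Our converses start by conditioning on the *whole* sensing output. If $A$ is any channel output such that $Y$ is degraded with respect to $(A,Z)$, then data processing and the chain rule give

$$I(X^n;Y^n)\le I(X^n;Z^n)+I(X^n;A^n|Z^n). \tag{$\star$}$$

The last term has the same conditioning as the losses (1), so they can be compared directly. This yields the following simplifications.

| Result | Earlier proofs use | This proof uses |
|---|---|---|
| General converse | Csiszár sum identity [1, 3]; two auxiliaries and three rate bounds [1] | $(\star)$ with $A=Y$ or $(Y,S)$, then the chain rule |
| Binary formula | A Lagrangian extremal inequality, a sign analysis depending on the multiplier, and an external concavity lemma [1] | One monotone ratio and Jensen's inequality |
| Gaussian, logarithmic loss | A continuous-alphabet single-letter theorem via weak convergence, then a tailored entropy power inequality [1] | $(\star)$ with $A=Z-Y$, then the standard entropy power inequality |
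| Gaussian, squared error | The preceding row plus state splitting [1], or I-MMSE plus single crossing [4] | $(\star)$ with $A=Z-Y$, then the maximum-entropy bound |

Taking $A=S$ gives Theorem 4 in Section 6, which to my knowledge is new. For achievability in Theorems 1–3 I claim no new idea. It is Cover's superposition scheme [6], which is sketched in [1] and proved here with the unbounded loss accounted for.

The individual devices are classical. Conditioning on the second receiver's output comes from wiretap converses [7]. The binary argument follows the pattern of Mrs. Gerber's lemma [8] and uses the monotone form of l'Hôpital's rule [9]. Linear regression followed by the entropy power inequality is used by Oohama [10].

Besides elementary information inequalities, we use two textbook facts [5]. Both are also used in [1].

- **Support lemma.** The averages over $U$ of $k$ continuous functions of $p_{X|U}(\cdot|U)$ can be preserved by an auxiliary with at most $k$ values.
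- **Conditional entropy power inequality**, needed only for Theorem 3(c). If $\zeta^n\sim\mathcal N(0,\sigma^2I)$ is independent of $(V^n,Z^n)$, then
$$2^{2h(V^n+\zeta^n|Z^n)/n}\ge 2^{2h(V^n|Z^n)/n}+2\pi e\sigma^2.$$

By preserving $p_X$, the second rate term and $H(S|U,Z)$, we may assume $|\mathcal U|\le|\mathcal X|+1$ in $L$ and $B_A$. Thus the maxima are over compact sets.

Finally, Fano's inequality gives

$$(1-\epsilon)(R-\epsilon)-\tfrac1n\le\tfrac1n I(X^n;Y^n).$$

In each converse it therefore suffices to bound $\frac1nI(X^n;Y^n)$ and let $n\to\infty$, $\epsilon\to0$.

## 3. Proof of Theorem 1

### Upper bounds

Take $A=Y$ for symbol-wise loss and $A=(Y,S)$ for sequence-wise loss. Let

$$U_t=\big(A^{t-1},(Z_i)_{i\ne t}\big),$$

so that conditioning on $(U_t,Z_t)$ means conditioning on $(A^{t-1},Z^n)$. The channel is memoryless, so $(U_t,X^n)-X_t-(Y_t,Z_t,S_t)$.

Let $\tau$ be an independent uniform time index. Put $U=(\tau,U_\tau)$ and $(X,Y,Z,S)=(X_\tau,Y_\tau,Z_\tau,S_\tau)$. Then $U-X-(Y,Z,S)$ with the given channel law. As for any memoryless channel,

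$$I(X^n;Y^n)\le nI(X;Y),\qquad I(X^n;Z^n)\le nI(X;Z). \tag{2}$$

The chain rule gives

$$I(X^n;A^n|Z^n)=\sum_t I(X^n;A_t|U_t,Z_t)=\sum_t I(X_t;A_t|U_t,Z_t)=nI(X;A|U,Z).$$

Insert this in $(\star)$ and use $I(X;Z)=I(U;Z)+I(X;Z|U)$:

$$\tfrac1nI(X^n;Y^n)\le I(X;Z)+I(X;A|U,Z)=I(U;Z)+I(X;A,Z|U).$$

By (1), the expected loss is at least $\sum_tH(S_t|Z^n)$ in the symbol-wise case, and at least $\sum_tH(S_t|S^{t-1},Z^n)$ in the sequence-wise case. In both cases it is at least

$$\sum_tH(S_t|A^{t-1},Z^n)=nH(S|U,Z).$$

Hence $\frac1nI(X^n;Y^n)\le B_A(D+\epsilon)$. By compactness, $R\le B_A(D)$.

### Lower bound

The following argument also covers jointly Gaussian $(U,X)$ with $\mathbb EX^2\le P$, and squared error.

Fix $p_{UX}$ such that the best estimate of $S$ from $(U,Z)$ has expected loss at most $D$. The rate in $L$ equals $\min\{I(U;Y),I(U;Z)\}+I(X;Y|U)$. So take any

$$R_1<\min\{I(U;Y),I(U;Z)\},\qquad R_2<I(X;Y|U).$$

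If a bound is zero, give that layer rate zero and do not decode it. Draw $\lceil2^{nR_1}\rceil$ words $U^n(j)$ i.i.d. from $p_U$. For each $j$, draw $\lceil2^{nR_2}\rceil$ words $X^n(j,k)$ from $U^n(j)$ through $p_{X|U}$.

*Decoding.* There are three tasks: find $j$ from $Z^n$, find $j$ from $Y^n$, and find $k$ from $Y^n$ given $j$. Use the respective likelihood ratios

$$\prod_t\frac{p(z_t|u_t)}{p(z_t)},\qquad \prod_t\frac{p(y_t|u_t)}{p(y_t)},\qquad \prod_t\frac{p(y_t|x_t)}{p(y_t|u_t)}.$$

In each task, fix $\gamma$ strictly between the rate and the corresponding mutual information, and choose a candidate whose ratio exceeds $2^{n\gamma}$. The true candidate passes with probability tending to 1, by the law of large numbers. A false candidate has mean ratio 1, so it passes with probability at most $2^{-n\gamma}$. By the union bound, all three error probabilities tend to 0.

*Estimation.* Given $\eta>0$, choose a one-letter estimator based on $(U,Z)$ with mean loss at most $D+\eta$, whose loss never exceeds an integrable function $\kappa(S)$.

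- For logarithmic loss, use $(1-\theta)p_{S|UZ}+\theta p_S$ with $\theta$ small, and $\kappa(s)=|\log(\theta p_S(s))|$.
- For squared error, clip $\mathbb E[S|U,Z]$ to $[-c,c]$ with $c$ large, and take $\kappa(s)=(|s|+c)^2$.

Apply it letter by letter to $Z^n$ and the decoded $U^n(j)$. The empirical loss $\Lambda_n$ converges in probability to a number at most $D+\eta$. It is bounded above by the uniformly integrable averages $\frac1n\sum_t\kappa(S_t)$. Therefore $\mathbb E(\Lambda_n-D-\eta)^+\to0$. In the Gaussian case, also $\mathbb E(\frac1n\|X^n\|^2-P)^+\to0$.

The sum of these nonnegative quantities and the error probability tends to 0 on average over codebooks. Hence it does so along some sequence of codebooks. This proves (a).

### Matching

For (b), take $U=X$ in $L$ and use $I(X;Y)\le I(X;Z)$. Conversely, keep only the term $I(X;Y)$ in $B_A$ and use $H(S|U,Z)\ge H(S|X,Z)$.

For (c), first consider symbol-wise loss. Draw $(Y,Z)$ so that $X-Y-Z$, and then draw $S$ from $p_{S|XZ}$. This preserves $p_{Y|X}$ and $p_{ZS|X}$. So in both assertions of (c) we may assume $X-Y-(A,Z)$. Then $I(X;A,Z|U)=I(X;Y|U)$, and hence $B_A=L$. The term $I(X;Y)$ is redundant because $I(U;Z)\le I(U;Y)$. ∎

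## 4. Proof of Theorem 2

If $\beta_1\ge\beta_3$, apply Theorem 1(b). Every input is feasible, and the uniform input is optimal.

Let $\beta_1<\beta_3$, so that Theorem 1(c) gives $C_{\rm sym}$. If $\beta_1\le\beta_2$, we may take $\xi_2=\xi_1\oplus\xi'$ with $\xi_1,\xi',S$ independent. Then $X-Y-(Z,S)$, so $C_{\rm seq}=C_{\rm sym}$.

**Reduction to one variable.** Put $r_i=1-2\beta_i$ and $\phi(x)=H_b(\frac{1-x}2)$. For $i=1,2$ and $x\in[0,1]$, define

$$F_i(x)=\phi(r_3x)-\phi(r_ix).$$

With $x=1-2\alpha$, this is $H_b(\alpha*\beta_3)-H_b(\alpha*\beta_i)$. Given $p_{UX}$, let $T=|1-2\,\mathbb P(X=1|U)|$. Then

$$
\begin{aligned}
I(U;Z)+I(X;Y|U)&=H(Z)-H_b(\beta_1)-\mathbb EF_1(T),\\
H(S|U,Z)&=H(S)+H(Z|U,S)-H(Z|U)=H_b(\beta_S)-\mathbb EF_2(T).
\end{aligned}
$$

Always $H(Z)\le1$. Every finitely supported law of $T$ occurs with $H(Z)=1$: let $U$ consist of $T$ and an independent fair bit, and obtain $X$ by flipping that bit with probability $(1-T)/2$. Therefore

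$$C_{\rm sym}(D)=1-H_b(\beta_1)-\min\{\mathbb EF_1(T):\mathbb EF_2(T)\ge\delta\}. \tag{3}$$

**The monotone ratio.** We have $F_i(0)=F_i'(0)=0$. Since $\phi''(x)=-\log e/(1-x^2)$,

$$F_i''(x)=\frac{(r_i^2-r_3^2)\log e}{(1-r_i^2x^2)(1-r_3^2x^2)}>0.$$

So both $F_i$ are strictly increasing, and

$$\frac{F_1''(x)}{F_2''(x)}=\frac{r_1^2-r_3^2}{r_2^2-r_3^2}\cdot\frac{1-r_2^2x^2}{1-r_1^2x^2}.$$

This ratio is nondecreasing if $\beta_1\le\beta_2$, and decreasing otherwise. The quotient $F_1'(x)/F_2'(x)$ is its average over $[0,x]$ with weight $F_2''$, so it is monotone in the same direction. That quotient is the slope of $\Psi=F_1\circ F_2^{-1}$ at $F_2(x)$. Hence the increasing function $\Psi$ is convex if $\beta_1\le\beta_2$, and concave otherwise.

**Conclusion.** Note that $\Psi(0)=0$ and $0\le\delta\le F_2(1)$.

- If $\Psi$ is convex, Jensen's inequality gives $\mathbb EF_1(T)\ge\Psi(\delta)$ in (3). The constant $T=F_2^{-1}(\delta)$ attains this.
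- If $\Psi$ is concave, it lies above its chord, so $\mathbb EF_1(T)\ge\delta F_1(1)/F_2(1)$. A variable $T\in\{0,1\}$ with mean $\delta/F_2(1)$ attains this.

These are the two remaining formulas. ∎

## 5. Proof of Theorem 3

If $N_1\ge N$, use the code of Section 3 with $U=X\sim\mathcal N(0,P)$. It attains the capacity of the channel to $Y$, with squared error $d_0$ or logarithmic loss $\frac12\log(2\pi ed_0)$. This proves (a). From now on $\nu>0$.

**Achievability.** Let $U\sim\mathcal N(0,P-Q)$ and $X-U\sim\mathcal N(0,Q)$ be independent. Given $(U,Z)$, the state is Gaussian with variance

$$d=N_S-\frac{N_S^2}{Q+N}.$$

As $Q$ ranges over $[0,P]$, this covers $[d_0,d_1]$. Section 3 gives, under all three losses, the rate

$$I(U;Z)+I(X;Y|U)=\frac12\log\frac{(P+N)(Q+N_1)}{N_1(Q+N)}=G(d).$$

Time sharing between $Q=0$ and $Q=P$ proves (d).

**Converse.** All bounds below are continuous in $P$ and $d$, so we suppress $\epsilon$. Couple the channels so that $Z=Y+W$, where $W\sim\mathcal N(0,\nu)$ is independent of $(X,\xi_1)$. For $V=S$ or $V=W$, define

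$$\mathcal E(V)=\frac{2^{2h(V^n|Z^n)/n}}{2\pi e},\qquad m(V)=\frac1n\,\mathbb E\big\|V^n-\mathbb E[V^n|Z^n]\big\|^2.$$

These entropies are finite, since they lie between $h(V^n|X^n,Z^n)$ and $h(V^n)$. The Gaussian maximum-entropy bound says that $\mathcal E(V)\le m(V)$.

Apply $(\star)$ with $A=W$. We have

$$I(X^n;Z^n)\le\frac n2\log\frac{P+N}N,\qquad h(W^n|X^n,Z^n)=\frac n2\log\frac{2\pi e\,\nu N_1}{N}.$$

Therefore

$$\frac1nI(X^n;Y^n)\le\frac12\log\left[\frac{P+N}{N_1}\cdot\frac{\mathcal E(W)}{\nu}\right].$$

The right side is at most $G(d)$ as soon as

$$\nu-\mathcal E(W)\ge\frac{\nu^2}{N_S^2}(N_S-d). \tag{4}$$

*Proof of (4) for part (b).* The total noise has two decompositions into independent Gaussians, $Z-X=\xi_2+S=\xi_1+W$. Hence

$$\mathbb E[S^n|X^n,Z^n]=\frac{N_S}N(Z^n-X^n),\qquad \mathbb E[W^n|X^n,Z^n]=\frac{\nu}N(Z^n-X^n).$$

Taking expectations given $Z^n$ yields $\mathbb E[W^n|Z^n]=\frac{\nu}{N_S}\mathbb E[S^n|Z^n]$. Comparing second moments,

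$$\nu-m(W)=\frac{\nu^2}{N_S^2}\big(N_S-m(S)\big).$$

Now (4) follows from $\mathcal E(W)\le m(W)$ and $m(S)\le d$.

*Proof of (4) for part (c).* Since $N_1\le N_2$, we may take $\xi_2=\xi_1+\xi'$ with $\xi_1,\xi',S$ independent. Then $W=\xi'+S$. Regress $S$ on $W$:

$$S=\rho W+\zeta,\qquad \rho=N_S/\nu.$$

The residual $\zeta^n$ is i.i.d. Gaussian with variance $N_S-\rho^2\nu$. It is independent of $(X^n,\xi_1^n,W^n)$, and hence of $(W^n,Z^n)$. Under either logarithmic loss, (1) gives $\mathcal E(S)\le d$. By the entropy power inequality,

$$d\ge\mathcal E(S)\ge\rho^2\mathcal E(W)+N_S-\rho^2\nu.$$

This rearranges to (4). ∎

## 6. A by-product: the two losses differ

This section is not needed for the proofs above. In [1], $C_{\rm seq}$ is left undetermined for $\beta_2<\beta_1<\beta_3$ and for $N_2<N_1<N$. The authors also ask whether the two losses always give the same function. The answer involves a one-for-one exchange of rate and state information, reminiscent of state amplification [11].

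**Theorem 4.** For finite alphabets, if $Y$ is degraded with respect to $(Z,S)$, then

$$C_{\rm seq}(D)=\max_{p_X:\,H(S|X,Z)\le D}\ \min\{I(X;Y),\ I(X;Z)+D-H(S|X,Z)\}.$$

In particular, for the binary channel with $\beta_1\ge\beta_2$ and $D\ge D_0$,

$$C_{\rm seq}(D)=\min\{1-H_b(\beta_1),\ 1-H_b(\beta_3)+D-D_0\}. \tag{5}$$

For the Gaussian channel with $N_1\ge N_2$, $d\ge d_0$ and $D=\frac12\log(2\pi ed)$,

$$C_{\rm seq}(D)=\frac12\log\min\left\{\frac{P+N_1}{N_1},\ \frac{P+N}{N}\cdot\frac d{d_0}\right\}.$$

*Proof.* For the converse, let $X=X_\tau$ as before. Then

$$nH(S|X,Z)=H(S^n|X^n,Z^n)\le H(S^n|Z^n)\le n(D+\epsilon).$$

So $I(X^n;S^n|Z^n)\le n\big(D+\epsilon-H(S|X,Z)\big)$. Apply $(\star)$ with $A=S$, then (2) and compactness.

For achievability, fix a feasible $p_X$, a positive rate $R$ below the minimum, and $\eta>0$. (If the minimum is zero, use a single codeword.) Split the message as $(J,K)$, where $K$ has rate $\min\{R,(I(X;Z)-\eta)^+\}$. Then $J$ has rate at most $D-H(S|X,Z)+\eta$.

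Draw all codewords i.i.d. from $p_X$ and argue as in Section 3. The message is decodable from $Y^n$. A sensing receiver that was told $J$ could decode $K$, and so attain loss at most $H(S|X,Z)+\eta$ per letter. Fix a codebook with both properties. For large $n$,

$$H(S^n|Z^n)\le H(J)+H(S^n|Z^n,J)\le n(D+3\eta).$$

By (1), the actual receiver, which is not told $J$, attains this loss.

In the two examples, removing $S$ from $Z$ leaves $X$ corrupted only by $\xi_2$, so the degradedness hypothesis holds. In the binary case the uniform input maximizes both mutual informations. In the Gaussian case the same proof applies with $h(S|X,Z)=\frac12\log(2\pi ed_0)$, a Gaussian codebook, and the Gaussian capacity bounds in place of (2) and compactness. ∎

For $\beta_2<\beta_1<\beta_3$, Theorem 2 says that $C_{\rm sym}$ is the line from $\big(D_0,\,1-H_b(\beta_3)\big)$ to $\big(H_b(\beta_S),\,1-H_b(\beta_1)\big)$. Its slope lies strictly between 0 and 1. Comparing with (5) gives

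$$C_{\rm seq}(D)>C_{\rm sym}(D)\qquad\text{for all }D_0<D<H_b(\beta_S).$$

The exact Gaussian $C_{\rm sym}$ for $N_2<N_1<N$ is open in [1] and is not determined here.
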